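# A short proof of the normal form at cylindrical singularities, and of mean convexity in the nondegenerate case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang proved a normal form for mean curvature flow near a singularity modelled on $\mathbb R^3\times S^1$. He deduced that a nondegenerate singularity is isolated and has a mean convex neighbourhood up to the singular time. We give a short proof of both theorems, for all cylinders and on a larger region. The main step is one explicit barrier, applied to the hypersurface itself rather than to a graph function. It needs no rate of convergence and no curvature bound far from the origin, and this removes the usual bootstrap on the graphical radius.

## 1. Introduction

### 1.1. Statements

Let $d,k\ge1$ and $n=d+k$. Write $x=(y,w)\in\mathbb R^d\times\mathbb R^{k+1}$, $r=|w|$, $\theta=w/r$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. For the unrescaled flow we write $z$ in place of $y$. A hypersurface is *a graph in the box of size $\varrho$* if its part in $\{|y|\le\varrho,\ r\le\varrho\}$ equals $\{r=v(y,\theta)\}$, with $v$ smooth and positive on $\{|y|\le\varrho\}\times S^k$.

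Let $(M_t)_{-T\le t<0}$ be a smooth, properly embedded mean curvature flow in $\mathbb R^{n+1}$ with bounded entropy. As in [G2, SX], we assume throughout:

> **(H)** As $\tau\to\infty$, the hypersurfaces $\Sigma_\tau=e^{\tau/2}M_{-e^{-\tau}}$ converge to $\mathcal C=\{r^2=2k\}$, smoothly on compact sets and with multiplicity one.

**Theorem A.** *There is an orthogonal projection $P$ of $\mathbb R^d$, of some rank $m\ge0$, with the following property. Put*
$$\alpha(\tau)=\frac k\tau+\frac{k(m+4-k)\log\tau}{\tau^2},\qquad V=\sqrt{2k+\alpha\,(|Py|^2-2m)} .$$
*Let $0<\kappa<1$ and $p>2$. For large $\tau$, $\Sigma_\tau$ is a graph $r=v$ in the box of size $\tau^\kappa$, and for all $l,j\ge0$,*
$$V^{l+1}\,|\nabla_y^l\nabla_\theta^j(v-V)|\le C_{lj}\,\tau^{-2}\langle y\rangle^p .$$

**Theorem B.** *Suppose $P=I$. For small $\epsilon>0$ and $-\epsilon^3\le t<0$, $M_t$ is a graph $r=u(z,\theta,t)$ in the box of size $\epsilon$. The function $u$ extends continuously to $t=0$, with $u(0,\theta,0)=0$. It is smooth and positive where $(z,t)\ne(0,0)$. As $(z,t)\to(0,0)$, uniformly in $\theta$,*
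$$u^2\sim 2k|t|+\frac{k|z|^2}{|\log(|z|^2+|t|)|},\tag{1.1}$$
$$u^{l-1}|\nabla_z^l\nabla_\theta^ju|\to0\ \ (l+j\ge1),\qquad \nu-(0,\theta)\to0,\qquad uH\to k,\qquad uu_t\to-k.\tag{1.2}$$
*Here $\nu$ is the outer unit normal and $H$ is the mean curvature. In particular the singularity is isolated, and elsewhere in this neighbourhood $H>0$ and $u_t<0$, including at $t=0$.*

### 1.2. Gang's theorems

Take $d=3$ and $k=1$. Theorem B contains [G2, Theorem 2.2].

Theorem 2.1 of [G2] writes $v=\sqrt{(2+y\cdot By)/(2a)}+\eta$ on $|y|\le\Omega(\tau)$, where $\Omega\sim3\tau^{11/20}$. To obtain it, set $1/a=2-2m\alpha$, $B=2a\alpha P$ and $\eta=v-V$. Then $a=\frac12+O(\tau^{-1})$ and
$$B=\big(\tau^{-1}+(m+3)\tau^{-2}\log\tau\big)P+O(\tau^{-2}).\tag{1.3}$$
Take $p=5/2$ and note that $\Omega^{7/2}\le C\tau^2$. On $|y|\le\Omega$, the function $\eta$ and each of its spatial derivatives is then bounded by
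$$C\tau^{-2}\langle y\rangle^{5/2}\le C\min\{\tau^{-2}\langle y\rangle^3,\ \Omega^{-3}\langle y\rangle^2,\ \Omega^{-2}\langle y\rangle\}.$$
This gives the Gaussian $L^2$ estimate and all the weighted $L^\infty$ estimates of that theorem.

Two formulas in the arXiv text of [G2] need correction.

* It states (1.3) without the logarithmic term. With its other estimates, this would give $v^2=c(\tau)+|Py|^2/\tau+O(\tau^{-2})$ in $L^2(|y|\le1)$. By Theorem A, that is impossible unless $P=0$.
* It prints the limiting normal as $(0,0,0,-\sin\theta,\cos\theta)$, which is tangent to the cylinder. The normal is $(0,0,0,\cos\theta,\sin\theta)$.

### 1.3. Previous work and what is new

Gang's proof [G1, G2] starts from the work of Colding and Minicozzi [CM]. It couples weighted propagator estimates to a bootstrap that extends the graph.

Sun and Xue [SX] gave a simpler proof for all cylinders. They obtain the normal form on $|y|\le K\sqrt\tau$, with Gaussian error $O(\tau^{-1-\vartheta})$ for $\vartheta<1$, and they deduce isolatedness and mean convexity. They start from the decay rate given by the Łojasiewicz inequality of [CM]. They then enlarge the graphical radius in stages, alternating pseudolocality with Velázquez's regularization estimate. Székelyhidi [Sz] gave a quantitative variant based on a log-Sobolev inequality.

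Bamler and Lai [BL1] obtain expansions of arbitrary order without a Łojasiewicz inequality, through their PDE–ODI principle. Mean convex neighbourhoods are now known without nondegeneracy, through the classification of ancient flows [CHH, CHHW, BL2]; see [CH] for a shorter treatment of necks. The profile (1.1) at $t=0$ is due to [AV, GW, SWX].

**The main contribution here is the proof.** Proposition 2 turns a $C^0$ bound on one fixed ball into estimates for all derivatives on a polynomially large ball. We use it twice: to reduce the flow to a matrix ODE, and to carry the solution of that ODE outwards. No Łojasiewicz inequality, weighted propagator estimate, log-Sobolev inequality or iterated extension of the graph is needed. Compared with [G2, SX], we also gain the range $\tau^\kappa$ for every $\kappa<1$ and a sharper error bound.

Several ingredients have precedents. Barriers complement spectral analysis in [AV, ADS, BC, CDS]. The barrier below is a pointwise relative of the non-concentration estimate of [SWX]. Rotating frames appear in [BC, BL1]. The matrix Riccati equation goes back to [FL, Ve], and its third-order expansion is used for ancient flows in [BL1]. The majorant (4.2) imitates Tao's frequency envelopes [T].

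## 2. Preliminaries

### 2.1. Standard results

Besides interior Schauder estimates and the spectral theory of the harmonic oscillator, we use the following facts.

1. The Gaussian ratio
$$\Theta(x,t;t')=\int_{M_{t'}}(4\pi(t-t'))^{-n/2}e^{-|x'-x|^2/(4(t-t'))}\,dx'$$
is nonincreasing in $t'<t$ [Hu]. The Gaussian area of $\mathcal C$ is less than $2$ [St].
2. A sequence of smooth flows with bounded entropy has a subsequence whose area measures converge at every time. At almost every time the limit is rectifiable with integer multiplicity [Il].
3. There is $\epsilon_0(n)>0$ with the following property. Suppose a smooth flow has $\Theta(x,t;t-\sigma^2)\le1+\epsilon_0$ throughout a backward parabolic ball of radius $\sigma$. Then its curvature, and each derivative of its curvature, has a scale-invariant bound on the ball of half the radius [Wh, EH].

### 2.2. The equation

If a hypersurface moves with velocity $\vec H+\xi$, then every ambient function $F$ satisfies
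$$\Box F:=\Big(\frac d{dt}-\Delta_M\Big)F=F_t+\xi\cdot\nabla F-\Delta F+\nabla^2F(\nu,\nu).\tag{2.1}$$
The derivatives on the right are Euclidean. Let $\nu_y$ be the $\mathbb R^d$-component of $\nu$. Taking $\xi=0$ and $F=r^2-U(y,\theta,t)$ shows that a graph $r^2=U$ moves by mean curvature exactly when
$$U_t=\Delta_yU+U^{-1}\Delta_\theta U-2k-\mathcal E,\qquad \mathcal E=2|\nu_y|^2+\nabla^2U(\nu,\nu).\tag{2.2}$$
This is a quasilinear parabolic equation. The term $\mathcal E$ vanishes to second order at constant $U$, because $\nabla^2U(\partial_r,\partial_r)=0$. If $U$ is independent of $\theta$, then
$$\mathcal E=\frac{2|\nabla U|^2+\nabla^2U(\nabla U,\nabla U)}{4U+|\nabla U|^2}.\tag{2.3}$$

### 2.3. Closeness in distance implies smooth closeness

A *blow-up sequence* is a sequence $M^i_s=\lambda_i^{-1}R_i(M_{t_i+\lambda_i^2s}-x_i)$, $s\le0$, where the $R_i$ are rotations, $t_i<0$, and $(x_i,t_i,\lambda_i)\to0$.

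**Lemma 1.** *Suppose that all $M^i_0$ meet a fixed ball, and that $r^2-(1-2ks)\to0$ on $M^i_s$, uniformly on bounded subsets of spacetime. Then $M_s^i$ converges to $Z_s=\{r^2=1-2ks\}$, smoothly and with multiplicity one on compact subsets of $\mathbb R^{n+1}\times(-\infty,0]$.*

*Proof.* By (H) and the entropy bound, $\Theta(0,0;t_*)<\Theta_*<2$ for some $t_*<0$ and some $\Theta_*$. By continuity and monotonicity, $\Theta(x,t;t')<\Theta_*$ for $(x,t)$ near the origin and $t_*\le t'<\min(t,0)$.

Hence any subsequential limit $\mathfrak m_s$ of the area measures of $M^i_s$ has entropy at most $\Theta_*$. It is supported in $Z_s$. For almost every $s$ its multiplicity is an integer less than $2$, so $\mathfrak m_s$ is at most the area measure of $Z_s$.

Fix $s_0\le0$ and $x_0\in Z_{s_0}$. Choose one of these times $s_1<s_0$, so close to $s_0$ that $\Theta_Z(x_0,s_0;s_1)<1+\epsilon_0$. Then $\Theta_{M^i}(x,s;s_1)<1+\epsilon_0$ for large $i$ and all $(x,s)$ in a fixed neighbourhood of $(x_0,s_0)$. Facts 1 and 3 give local bounds on the curvature and its derivatives.

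The convergence is therefore smooth, with a constant number of sheets over the connected spacetime track of $Z$. This number is at most one by the bound on $\mathfrak m_s$. It is nonzero because the $M_0^i$ meet a fixed ball. ∎

We will also use the following **covering remark**. Suppose the part of a hypersurface in a box is nonempty. Suppose also that, for each of its points $(y,w)$, this part is a single graph over $\mathcal U\times S^k$ for some relative neighbourhood $\mathcal U$ of $y$. Then the hypersurface is a graph in the box, since the axial projection of this part is open and closed in the ball.

## 3. From a fixed ball to a large ball

For a symmetric $d\times d$ matrix $A$, put $q_A(y)=y\cdot Ay-2\operatorname{tr}A$. We use the Frobenius norm for matrices.

**Proposition 2.** *Let $2<p\le3$ and $0<\mu\le(p-2)/4$. There is $\rho=\rho(n,p,\mu)>1$ with the following property.*

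*Let $R(\tau)\in SO(n+1)$ and $A(\tau)\ge0$ be smooth, and let $D(\tau)>0$ be Lipschitz with $D\to0$. Put*
$$\Gamma_\tau=R(\tau)\Sigma_\tau,\qquad V^2=2k+q_A,\qquad g=r^2-V^2.$$
*Suppose that for large $\tau$,*
$$|D'|\le\mu D,\qquad |R'|+|A'|+|A|^2\le D,\qquad |g|\le D\ \text{ on }\Gamma_\tau\cap\overline B_\rho .$$
*Let $0<\gamma<1/p$. Then for large $\tau$, $\Gamma_\tau$ is a graph $r=v$ in the box of size $D^{-\gamma}$, and*
$$V^l\,|\nabla_y^l\nabla_\theta^j(v^2-V^2)|\le C_{lj}\,D\langle y\rangle^p\qquad(l,j\ge0).\tag{3.1}$$

*Proof.* **Step 1: the barrier.** Start at a time $\tau_0$ after which the hypotheses hold and $\operatorname{tr}A\le1/8$. Set
$$\phi=KD(\tau)|x|^p,\qquad\Phi=\phi+\phi^7 .$$
The term $\phi^7$ will rule out contact near the axis $r=0$. Since $g$ grows at most quadratically, we can choose $K\ge1$ so that
$$|g|<\Phi\quad\text{on }\Gamma_\tau\cap\{|x|\ge\rho\}\tag{3.2}$$
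at time $\tau_0$. We claim that (3.2) persists.

The inequality always holds on $|x|=\rho$. It also holds for large $|x|$, locally uniformly in time. So if it fails, there is a first time $\tau_*$ and a point with $|x|>\rho$ at which $\pm g=\Phi$. At that point
$$\Box(\pm g-\Phi)\ge0,\qquad \nabla(\pm g-\Phi)\ \text{is normal to }\Gamma_{\tau_*}.$$
Here we may take $D'=-\mu D$. Indeed, replacing $D$ by $D(\tau_*)e^{\mu(\tau_*-\tau)}$ only increases $\Phi$ at earlier times.

The flow $\Gamma_\tau$ has velocity $\vec H+\frac x2+Wx$, where $W=R'R^{-1}$ is skew. We apply (2.1) and use $p/2-\mu\ge1+\mu$. With constants depending only on $n$,
$$\Box g=g-2\,\nu_y\cdot(I+A)\nu_y+O(D|x|^2),\qquad
\Box\Phi\ge(1+\mu-C\rho^{-2})\Phi+6\phi^7 .$$
Also $D|x|^2\le\rho^{2-p}\Phi$. So for large $\rho$, at the contact point,
$$\tfrac\mu2\Phi+6\phi^7\le\mp2\,\nu_y\cdot(I+A)\nu_y .$$
The upper sign is impossible. Thus $g=-\Phi$, and
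$$\tfrac\mu2\Phi+6\phi^7\le3|\nu_y|^2.\tag{3.3}$$
In particular $\phi^7\le\frac12$. Hence $\Phi\le\frac32$, and
$$r^2=V^2-\Phi\ge2-\tfrac14-\tfrac32=\tfrac14 .$$

Since $\nabla\Phi$ is a positive multiple of $x$, the normal vector $\nabla(g+\Phi)$ has $w$-component of length at least $2r\ge1$. Its $y$-component has length at most $2|A||x|+21\Phi/|x|$. Therefore
$$|\nu_y|^2\le C\big(D|x|^2+\Phi^2|x|^{-2}\big)\le C\rho^{2-p}\Phi .$$
For large $\rho$ this contradicts (3.3), so (3.2) persists. Now allowing $C$ to depend on $K$, we have
$$|g|\le CD\langle x\rangle^p\quad\text{on }\Gamma_\tau\cap\{D\langle x\rangle^p\le1\}.\tag{3.4}$$

**Step 2: regularity.** In the box of size $D^{-\gamma}$ we have $D\langle x\rangle^p\to0$. So on the part of $\Gamma_\tau$ in the box, $r^2=V^2+o(1)$ and $V=o(D^{-\gamma})$.

Take any times $\tau_i\to\infty$ and any points $(y_i,w_i)\in\Gamma_{\tau_i}$ in the box. Let $R_i,A_i,D_i,V_i$ denote the values at $(y_i,\tau_i)$, and put $\delta_i=D_i\langle y_i\rangle^p\to0$. Since $D\ge ce^{-\tau/4}$, we have
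$$1\le V_i\le C\langle y_i\rangle\le Ce^{\tau_i/8}.$$
Therefore
$$M^i_s=V_i^{-1}\big(e^{h/2}R_i\Sigma_{\tau_i-h}-(y_i,0)\big),\qquad e^h=1-V_i^2s,$$
is a blow-up sequence, with scales $\lambda_i=e^{-\tau_i/2}V_i$.

Let $\tilde x\in M^i_s$, with $(\tilde x,s)$ in a fixed bounded set. Then $e^h\le C\langle y_i\rangle^2$, so $\tau_i-h\to\infty$. The corresponding point
$$x=e^{-h/2}\big((y_i,0)+V_i\tilde x\big)\in R_i\Sigma_{\tau_i-h}$$
satisfies $\langle x\rangle\le Ce^{-h/2}\langle y_i\rangle$.

On $[\tau_i-h,\tau_i]$ we have $D\le D_ie^{\mu h}$, and $R$ and $A$ vary by at most $CD_ie^{\mu h}$. Since $1+\mu\le p/2$, estimate (3.4) applies at time $\tau_i-h$ and gives
$$e^h|g(x,\tau_i)|\le Ce^{(1+\mu)h}D_i\langle x\rangle^p\le C\delta_i .$$
In the coordinates $\tilde x$, this says
$$|\tilde r^2-Q_i|\le C\delta_iV_i^{-2},\qquad
Q_i=1-2(k-\operatorname{tr}A_i)s+2V_i^{-1}A_iy_i\cdot\tilde y+\tilde y\cdot A_i\tilde y.\tag{3.5}$$

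The polynomial $Q_i$ satisfies $\partial_sQ_i=\Delta Q_i-2k$. On bounded sets,
$$|\nabla Q_i|^2+|\nabla^2Q_i|^2\le C|A_i|^2\langle y_i\rangle^2V_i^{-2}\le C\delta_iV_i^{-2}.$$
Thus $Q_i\to1-2ks$. By (2.3), $Q_i$ solves (2.2) up to an error that is $O(\delta_iV_i^{-2})$ in every local $C^j$ norm.

The slice $M_0^i$ contains the bounded point $(0,w_i/V_i)$, so Lemma 1 applies. It shows that $M^i$ is locally a single graph $\tilde r^2=U_i$, with $U_i\to1-2ks$ smoothly.

Subtracting the equations for $U_i$ and $Q_i$ gives a linear, uniformly parabolic equation for $U_i-Q_i$. Its coefficients are locally bounded in every $C^j$. By (3.5) and interior Schauder estimates, $U_i-Q_i=O(\delta_iV_i^{-2})$ in every local $C^j$ norm. At $s=0$ and $\tilde y=0$, this is (3.1) at $(y_i,\tau_i)$.

The sequence was arbitrary, so the covering remark completes the proof. ∎

## 4. Proof of Theorem A

The operator
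$$L=\Delta_y+\tfrac1{2k}\Delta_\theta-\tfrac12y\cdot\nabla_y+1$$
is self-adjoint in $L^2(\mathbb R^d\times S^k,e^{-|y|^2/4})$. We denote this norm by $\|\cdot\|$. The eigenvalues of $L$ are
$$1-\frac j2-\frac{l(l+k-1)}{2k},\qquad j,l\ge0.$$
Fix $\mu=1/(10k)$, so that every nonzero eigenvalue has modulus at least $5\mu$. The kernel is spanned by the functions $q_A$ and
$$J_W=2\sqrt{2k}\;(0,\theta)\cdot W(y,0),\qquad W\text{ skew}.$$
The function $J_W$ is the variation of $r^2$ when $\mathcal C$ is rotated by $W$.

Write $h=\mathcal O(\delta)$ if $\|L^jh\|\le C_j\delta$ for every $j\ge0$. Conjugation by $e^{-|y|^2/8}$ turns the $y$-part of $-L$ into a shifted harmonic oscillator. So $h=\mathcal O(\delta)$ means exactly that $\delta^{-1}e^{-|y|^2/8}h$ stays bounded in the Schwartz space [RS, Appendix to V.3]. Such a bound survives differentiation and multiplication by functions whose derivatives all have fixed polynomial bounds. It implies $|h|\le C\delta$ on compact sets.

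### Step 1. A frame and a majorant

Define the matrix-valued functional
$$\ell(f)=\int_{\{|y|\le1\}\times S^k}f\ \theta\otimes y .$$
The map $S\mapsto\ell(J_S)$ is an isomorphism on the skew matrices whose two diagonal blocks vanish. By (H) and the implicit function theorem, there is a smooth family $S(\tau)$ of such matrices, with $S,S'\to0$, for which the following holds. If $R=e^S$, and $\Gamma_\tau=R\Sigma_\tau$ is written locally as $r^2=2k+f$, then $\ell(f)=0$.

Since $W=R'R^{-1}=S'+O(|S||S'|)$, we have for large $\tau$
$$\ell(f)=0,\qquad |W|\le C|\ell(J_W)|.\tag{4.1}$$

Let $\rho=\rho(n,3,\mu)$ and fix a large $\tau_0$. Put
$$\varepsilon(\tau)=\frac1\tau+|W|+\sup_{\Gamma_\tau\cap\overline B_\rho}|r^2-2k|,\qquad
D(\tau)=\sup_{\sigma\ge\tau_0}e^{-\mu|\tau-\sigma|}\varepsilon(\sigma).\tag{4.2}$$
Then $D\ge\varepsilon\ge1/\tau$, $D\to0$ and $|D'|\le\mu D$. Proposition 2 with $A=0$ shows that $f$ is defined on $|y|\le D^{-1/4}$, and that there
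$$|\nabla^jf|\le C_jD\langle y\rangle^3\qquad(j\ge0).\tag{4.3}$$

By (2.1) and (2.2), with $x$ the point of the graph,
$$f_\tau=Lf+N(f)+Wx\cdot\nabla(r^2-f).$$
Here $N$ is a smooth function of the 2-jet of $f$ that vanishes to second order at zero.

Multiply $f$ by $\chi(D^{1/4}y)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$, and keep the name $f$. The resulting errors have polynomial bounds and are supported in $|y|\ge\frac12D^{-1/4}$. So they are $\mathcal O(D^4)$. By (4.3), we may also replace $N$ by its Taylor polynomial of degree three at the same cost. Thus
$$f_\tau=Lf+J_W+N(f)+\mathcal O(D|W|+D^4),\qquad f=\mathcal O(D).\tag{4.4}$$
Since $D$ is only Lipschitz, differential equations in time hold almost everywhere.

### Step 2. Reduction to an ODE

Suppose that $h=\mathcal O(1)$ is orthogonal to $\ker L$, and that $1\le j\le3$. Then
$$h_\tau=Lh+\mathcal O(D^j)\quad\Longrightarrow\quad h=\mathcal O(D^j).\tag{4.5}$$
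To see this, apply Duhamel's formula forwards from a fixed large time $\tau_1$ on the negative spectrum, and backwards from infinity on the positive spectrum. This gives
$$\|L^lh(\tau)\|\le C_le^{-5\mu\tau}+C_l\int_{\tau_1}^\infty e^{-5\mu|\tau-\sigma|}D(\sigma)^j\,d\sigma\le C_l'D(\tau)^j .$$

Let $E$ be the $L$-invariant space of even polynomials in $y$ of degree at most two. Let $\psi=q_{A(\tau)}+c(\tau)$ be the orthogonal projection of $f$ onto $E$. Then $A,c=O(D)$, and (2.3) gives
$$N(\psi)=-\frac1k|Ay|^2-\frac1k\,y\cdot A^3y+\frac1{2k^2}|Ay|^2\psi\ \in\ E+\mathcal O(D^3).\tag{4.6}$$
We claim that
$$f-\psi=\mathcal O(D^j),\qquad W=O(D^j)\qquad\text{for }j=1,2,3.\tag{4.7}$$

The case $j=1$ is known. Assume (4.7) for some $j$. The difference $N(f)-N(\psi)$ is a linear combination of derivatives of $f-\psi$. By (4.3), the coefficients and their derivatives are bounded by $D$ times polynomials. So (4.4) becomes
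$$f_\tau=Lf+J_W+N(\psi)+\mathcal O(D^{j+1}).\tag{4.8}$$

Suppose $j\le2$. Write $f=\psi+J+f^\perp$, where $J$ is a rotation mode and $f^\perp$ is orthogonal to $E+\ker L$. By (4.5), (4.6) and (4.8), $f^\perp=\mathcal O(D^{j+1})$. The functional $\ell$ vanishes on $E$, so $\ell(f)=0$ gives $J=\mathcal O(D^{j+1})$. Applying $\ell$ to (4.8) gives $\ell(J_W)=O(D^{j+1})$. By (4.1), this completes the induction.

Now project (4.8), with $j=3$, onto $E$. The constant component gives $c'=c+O(D^2)$, so $c=O(D^2)$ by (4.5).

The degree-two Hermite component of a polynomial $h(y)$ has matrix $\frac12\mathbb E\nabla^2h$, where $\mathbb E$ is the Gaussian mean. Since $\mathbb E(y\otimes y)=2I$ and $\mathbb Eq_A=0$,
$$\tfrac12\mathbb E\nabla^2\big(|Ay|^2q_A\big)=2\operatorname{tr}(A^2)A+8A^3 .$$
Hence
$$A'=-\frac1kA^2+\frac1{k^2}\Big((4-k)A^3+\operatorname{tr}(A^2)A\Big)+O(D^4).\tag{4.9}$$

### Step 3. The majorant is $O(1/\tau)$

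Put $\beta=|A|+1/\tau$. By Step 2,
$$\varepsilon\le C(\beta+D^2),\qquad|\beta'|\le CD^2.$$
Given a large $\tau$, choose $\sigma$ with $D(\tau)\le2e^{-\mu|\tau-\sigma|}\varepsilon(\sigma)$. Since $D(\tau)\ge1/\tau$, we have $|\tau-\sigma|=O(\log\tau)$. So for $s$ between $\tau$ and $\sigma$,
$$D(s)^2\le o(1)\,e^{\mu|\tau-s|}D(\tau).$$
Integrating the bound on $\beta'$ gives
$$D(\tau)\le Ce^{-\mu|\tau-\sigma|}\big(\beta(\sigma)+D(\sigma)^2\big)\le C\beta(\tau)+o(1)D(\tau).$$
Therefore $D\le C\beta$.

By the trace of (4.9), the function $\zeta=\operatorname{tr}A+1/\tau$ satisfies
$$\zeta'\le-c_1\beta^2\le-c_2\zeta^2$$
for large $\tau$, with $c_1,c_2>0$. Since $\zeta$ decreases strictly to zero, it is positive, and so $\zeta\le C/\tau$. Finally,
$$D(\tau)\le C\beta(\tau)\le C\int_\tau^\infty\beta^2\le C\zeta(\tau)\le C/\tau .$$

### Step 4. Solving the ODE

The matrix $X=\tau A/k$ is bounded. In the variable $s=\log\tau$, equation (4.9) reads
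$$\dot X=X-X^2+e^{-s}\big((4-k)X^3+\operatorname{tr}(X^2)X\big)+O(e^{-2s}).$$

Each ordered eigenvalue $\lambda$ of $X$ is Lipschitz. It satisfies $\dot\lambda=\omega+O(e^{-s})$, where $\omega=\lambda-\lambda^2$. The bounded function $\lambda^2/2-\lambda^3/3$ has derivative $\omega^2+O(e^{-s})$. So $\omega$ is square integrable and Lipschitz, and hence tends to zero. Thus $\lambda$ tends to $0$ or $1$.

In the equation $\dot\omega=(1-2\lambda)\omega+O(e^{-s})$, the coefficient tends to $1$ or $-1$. Integrating backwards in the first case and forwards in the second gives $\omega=O(e^{-3s/4})$.

It follows that $\dot X=O(e^{-3s/4})$. So $X$ converges to an orthogonal projection $P$, of some rank $m$. The difference $Y=X-P$ is $O(e^{-3s/4})$ and satisfies
$$\dot Y=Y-PY-YP+(m+4-k)e^{-s}P+O(e^{-3s/2}).$$
The linear part acts as $-1$ on the block $PYP$, and as $0$ or $1$ on the other blocks. Integrate the first block forwards and the others backwards from infinity. This gives $Y=(m+4-k)se^{-s}P+O(e^{-s})$, that is,
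$$A=\alpha P+O(\tau^{-2}).$$

### Step 5. Conclusion

Since $W=O(\tau^{-3})$ and $R\to I$, we have $R=I+O(\tau^{-2})$. By (4.7), on every fixed ball the unrotated flow $\Sigma_\tau$ therefore satisfies
$$r^2=2k+q_{\alpha P}+O(\tau^{-2}).$$

Decreasing $p$ only strengthens Theorem A, so assume $p\le3$ and $\kappa<2/p$. Apply Proposition 2 a second time, with
$$R=I,\qquad A=\alpha P,\qquad D=C\tau^{-2},\qquad \mu=\frac{p-2}4,\qquad \frac\kappa2<\gamma<\frac1p.$$
This gives the graph. It also gives, for $G=(v^2-V^2)/V^2$ and $|y|\le\tau^\kappa$,
$$V^l|\nabla_y^l\nabla_\theta^jG|\le C_{lj}V^{-2}\tau^{-2}\langle y\rangle^p=o(1).$$
Here we used $V^{l-1}|\nabla^lV|\le C_l$. Since $v-V=V(\sqrt{1+G}-1)$, Theorem A follows. ∎

## 5. Proof of Theorem B

Define
$$\Lambda(x,t)^2=2k|t|+k\,b(x,t)^2,\qquad b(x,t)=\frac{|x|}{|\log(|x|^2+|t|)|^{1/2}}.$$

**Step 1: $r\sim\Lambda$ for $x\in M_t$, as $(x,t)\to0$.** Put $\tau=-\log|t|$ and $\varrho(t)=|t|^{1/2}\tau^{2/3}$.

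Suppose first that $|x|\le2\varrho(t)$. Theorem A, with $p=5/2$ and $\kappa=3/4$, gives
$$r^2\sim2k|t|+k|z|^2/\tau .$$
In this region $|\log(|x|^2+|t|)|\sim\tau$ and $|x|^2/\tau=|z|^2/\tau+o(r^2)$. So $r\sim\Lambda$.

Otherwise, choose $t_1<t$ with $|x|=\varrho(t_1)$ and $t_1\to0$. Put $\tau_1=-\log|t_1|$. Comparison with a shrinking sphere centred at $x$ gives a point $x_1\in M_{t_1}$ with
$$|x-x_1|^2\le2n|t_1| .$$
The first case applies to $(x_1,t_1)$. Both $\Lambda(x_1,t_1)^2$ and $\Lambda(x,t)^2$ are asymptotic to $k|t_1|\tau_1^{1/3}$, which is much larger than $|x-x_1|^2$. Hence $r(x)\sim r(x_1)\sim\Lambda(x,t)$.

**Step 2: every nearby point lies on a neck.** As a function of $(x,\sqrt{|t|})$, $b$ has gradient tending to zero at the origin. So $\Lambda(x,t)=\Lambda((z,0),t)+o(r)$, and Step 1 gives
$$r\sim\Lambda((z,0),t)\quad\text{on }M_t.\tag{5.1}$$

Take any points $(z_i,w_i)\in M_{t_i}$ tending to the spacetime origin. Blow up about $((z_i,0),t_i)$ at scale $\lambda_i=|w_i|$, without rotating. On bounded sets of the rescaled spacetime, $b$ is $O(\lambda_i)$ and varies by $o(\lambda_i)$. Therefore
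$$\lambda_i^{-2}\Lambda^2\to1-2ks$$
uniformly on such sets. By Step 1 and Lemma 1, the blow-ups converge to $Z_s$, smoothly and with multiplicity one.

**Step 3: conclusion.** Let $\epsilon$ be small and $-\epsilon^3\le t<0$. The part of $M_t$ in the box of size $\epsilon$ is nonempty by (H). By (5.1) it lies in $\{r<\epsilon/2\}$, and any two of its points over the same $z$ have comparable $r$. By Step 2 and the covering remark, it is a single graph $r=u$.

Now (5.1) is (1.1). The quantities in (1.2) are scale invariant, so by Step 2 they converge to their values on $Z$. This proves (1.2) for $t<0$.

Decrease $\epsilon$ so that the quantities $u^{l-1}|\nabla_z^l\nabla_\theta^ju|$ with $1\le l+j\le2$ are at most $1$ on a slightly larger box. Near any $z\ne0$, the function $u$ is then bounded away from zero and bounded in $C^2$, uniformly as $t\uparrow0$. Interior estimates for (2.2) bound all its derivatives there. So $u$ extends smoothly and positively to $t=0$ for $z\ne0$.

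By (1.1), $u$ extends continuously by zero at $(z,t)=(0,0)$. The estimates (1.1) and (1.2) pass to $t=0$ by continuity. Finally, $uH\to k$ and $uu_t\to-k$ give $H>0$ and $u_t<0$ away from the singular point, once $\epsilon$ is small. ∎
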